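\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Inn}{\overline{\mathrm{Inn}}}
\newcommand{\id}{\mathrm{id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Approximately inner automorphisms]{The approximately inner automorphism group of a simple $C^*$-algebra}
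\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott and R{\o}rdam asked whether $\Inn(A)/\Inn_0(A)$ is totally disconnected for every unital simple $C^*$-algebra $A$. We show that it is not. Every abelian Polish group arises as this quotient for some unital, separable, simple, purely infinite $A$, and there is also a tracially AF counterexample.

In the positive direction, we remove amenability from the inverse limit formula of Ng and Ruiz. Assuming the Universal Coefficient Theorem, the formula holds for all unital, separable, simple algebras that are purely infinite, tracially AI or $\JS$-stable, and for those of stable rank one whose $K$-groups have no common torsion.
\end{abstract}
\maketitle

\section{Introduction}

The automorphism group of a unital $C^*$-algebra $A$, with the point-norm topology, has two distinguished closed normal subgroups. They are the closure $\Inn(A)$ of the inner automorphisms and the closure $\Inn_0(A)$ of those implemented by the identity component $U_0(A)$ of the unitary group. Put
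\[
\G(A)=\Inn(A)/\Inn_0(A).
\]
In their study of the irrational rotation algebras, Elliott and R{\o}rdam \cite{ER} asked whether, for simple $A$, the group $\Inn_0(A)$ is always topologically simple and the group $\G(A)$ is always totally disconnected (see also Question 4.8 of \cite{NR1} and the introduction of \cite{NR2}). Robert \cite{Rob} gave a positive answer to the first question. This paper is about the second.

For a subgroup $G$ of $K_0(A)$ containing $[1_A]$, write
\[
H_{[1_A]}(G,K_1(A))=\{\alpha([1_A]) : \alpha\in\mathrm{Hom}(G,K_1(A))\}.
\]
We abbreviate the Universal Coefficient Theorem to UCT, and $\JS$ is the Jiang--Su algebra.

\bigskip
\noindent\textbf{Theorem \ref{thm:C}.} \emph{Let $A$ be a unital, separable, simple $C^*$-algebra satisfying the UCT. Assume that $A$ is purely infinite, tracially AI or $\JS$-stable, or that $A$ has stable rank one and either real rank zero or $\mathrm{Tor}(K_0(A),K_1(A))=0$. Then
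\begin{equation}\label{eq:formula}
\G(A)\cong\varprojlim K_1(A)/H_{[1_A]}(G_n,K_1(A))
\end{equation}
as topological groups, where $(G_n)$ is any increasing sequence of finitely generated subgroups containing $[1_A]$ with union $K_0(A)$, and the quotients are discrete.}

\bigskip
\noindent\textbf{Theorem \ref{thm:range}.} \emph{A topological group is isomorphic to $\G(A)$ for some unital, separable, simple, purely infinite $C^*$-algebra $A$ if and only if it is an abelian Polish group.}

\bigskip
\noindent\textbf{Theorem \ref{thm:TAF}.} \emph{There is a unital, separable, simple, tracially AF algebra $A$ such that $\G(A)$ contains a nonconstant path.}

\bigskip
Thus $\G(A)$ can be $\R$, $\T$ or $\ell^2$, and the second question has a negative answer among both infinite and stably finite algebras.

Elliott and R{\o}rdam computed $\G(A)$ for simple AT algebras of real rank zero. Ng and Ruiz \cite{NR1} proved \eqref{eq:formula} for \emph{amenable} UCT algebras that are purely infinite or tracially AI. In \cite{NR2} they treated $\JS$-stable algebras whose UHF-stabilizations are amenable, tracially AI and satisfy the UCT. Those proofs use the existence and uniqueness theorems of classification, and one would expect the same method, with \cite{CGSTW}, to reach all amenable $\JS$-stable UCT algebras. Our proof uses no classification. It applies, for example, to reduced free group algebras, which are neither amenable nor $\JS$-stable. Taken together, the three theorems show that in both cases of the main theorem of \cite{NR1} amenability can be omitted, and that the UCT is then indispensable. We do not decide whether there is an amenable counterexample.

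The counterexamples start from a nonsimple algebra $C$ in which a winding number, of the kind used by Exel \cite{Ex}, bounds the $K_1$-class of an almost central unitary. We place copies of $C$ at the far end of an infinite chain of equivalent projections. Property (T) forces an almost central unitary to almost commute with the whole chain at once, so its $K_1$-class can be read off in $C$. This use of Kazhdan projections is modelled on the nonexactness arguments of Wassermann \cite{Wa} and Skandalis \cite{Sk}; for a recent use of property (T) against the UCT for $K$-homology, see Section 4 of \cite{Calkin}. To obtain simple algebras we adapt constructions of Kumjian \cite{Ku} and Dadarlat \cite{Da}.

Section \ref{sec:prelim} recalls how central sequences determine $\G(A)$. Theorem \ref{thm:C} is proved in Section \ref{sec:C}, and Theorems \ref{thm:range} and \ref{thm:TAF} in Section \ref{sec:range}. Section \ref{sec:last} contains an application and two questions.

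\section{Central sequences and the closure of the inner automorphisms}\label{sec:prelim}

Our conventions are as follows.
\begin{enumerate}
\item Tensor products of $C^*$-algebras are minimal, $\K$ denotes the compact operators, and $\widetilde B$ is the unitization of $B$. We identify $K_*(B\otimes\K)$ with $K_*(B)$.
\item A bounded sequence $(w_k)$ in $A$ is \emph{central} if $\|[w_k,a]\|\to0$ for all $a\in A$.
\item If a unitary $w\in A$ almost commutes with a projection $p\in M_r(A)$, put $\langle w,p\rangle=[wp+1-p]\in K_1(A)$. Let $(w_k)$ be a central sequence of unitaries. If $\sum n_i[p_i]=0$ in $K_0(A)$, then $\sum n_i\langle w_k,p_i\rangle=0$ for large $k$, because $w_k$ almost commutes with a partial isometry witnessing the relation.
\item If $A$ is unital and either is purely infinite simple \cite{Cu} or has stable rank one \cite{Ri}, then $U(A)/U_0(A)\to K_1(A)$ is bijective, and we identify the two groups.
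\end{enumerate}

Let $A$ be unital and separable. Then $\G(A)$ is Polish, being a quotient of a Polish group by a closed normal subgroup. For $g=[u]\in U(A)/U_0(A)$, let $\hat g$ be the class of $\mathrm{Ad}(u)$ in $\G(A)$.

\begin{lemma}[Lemma 2.2 of \cite{NR1}, after \cite{ER}]\label{lem:null}
The homomorphism $g\mapsto\hat g$ has dense range. A sequence $(\hat g_k)$ tends to the identity if and only if the classes $g_k$ are represented by a central sequence of unitaries.
\end{lemma}

In particular, $\G(A)$ is abelian for the algebras in (4). Recall that an abelian Polish group has a compatible invariant metric, and that every such metric is complete.

\begin{definition}[\cite{NR1}]
$A$ has \emph{Property (C)} if, given a finite set $\F\subset A$ and $\epsilon>0$, one can find a finitely generated subgroup $G\ni[1_A]$ of $K_0(A)$ with this property: each unitary with class in $H_{[1_A]}(G,K_1(A))$ is homotopic to a unitary $w$ such that $\|[w,a]\|<\epsilon$ for $a\in\F$.
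\end{definition}

\begin{theorem}[Theorem 2.7 of \cite{NR1}]\label{thm:NR}
If $A$ is unital and separable, has Property (C), and $U(A)/U_0(A)\to K_1(A)$ is bijective, then \eqref{eq:formula} holds.
\end{theorem}

\section{Property (C) without amenability}\label{sec:C}

\begin{theorem}\label{thm:C}
Let $A$ be a unital, separable, simple $C^*$-algebra satisfying the UCT and one of the following conditions:
\begin{enumerate}
\item[(a)] $A$ is purely infinite;
\item[(b)] $A$ is tracially AI;
\item[(c)] $A$ has stable rank one and real rank zero;
\item[(d)] $A$ is $\JS$-stable;
\item[(e)] $A$ has stable rank one and $\mathrm{Tor}(K_0(A),K_1(A))=0$.
\end{enumerate}
Then $A$ has Property (C), and \eqref{eq:formula} holds.
\end{theorem}

In every case $A$ is purely infinite or has stable rank one; see Theorem 4.5 of \cite{L2} for (b) and \cite{Ro} for (d). So by Theorem \ref{thm:NR} we need only find almost central unitaries in the appropriate $K_1$-classes. This is trivial for matrix algebras, so let $A$ be infinite dimensional. Fix an irreducible representation $\pi$ of $A$ on $\HH$. It is faithful and $\pi(A)\cap\K=0$. We first find a unitary that almost commutes with $\pi$, and then move it into $A$.

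\begin{lemma}\label{lem:model}
Let $L$ be a separable amenable $C^*$-algebra and $\alpha\colon K_0(A)\to K_1(L)$ a homomorphism. For every finite $\F\subset A$ and $\epsilon>0$ there is a unitary $W\in1+\K\otimes L$ with $[W]=\alpha([1_A])$ and $\|[W,\pi(a)\otimes1]\|<\epsilon$ for $a\in\F$.
\end{lemma}

\begin{proof}
By the UCT, $\alpha$ is induced by an element of $KK^1(A,L)$. Hence there are a unital representation $\rho$ of $A$ on a countably generated Hilbert $L$-module and a self-adjoint operator $T_0$ which, modulo compact operators, is a projection commuting with $\rho(A)$, such that $[\exp(2\pi iT_0)]=\alpha([1_A])$.

Since $L$ is amenable, Kasparov's absorption theorem \cite[Theorem 6]{Ka} says that $\rho'\oplus(\pi\otimes1)$ is unitarily equivalent to $\pi\otimes1$ modulo $\K\otimes L$, for every unital representation $\rho'$ on $\HH\otimes L$. After adding copies of $\pi\otimes1$ on which $T_0$ is zero, and using the stabilization theorem, we may therefore assume that $\rho=\pi\otimes1$.

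Let $(h_n)$ be an approximate unit of $\K\otimes L$ that is quasicentral for $\pi(A)\otimes1$, and put $T_n=(1-h_n)T_0(1-h_n)$. Then $T_n-T_0\in\K\otimes L$ and $[T_n,\pi(a)\otimes1]\to0$. Take $W=\exp(2\pi iT_n)$ with $n$ large.
\end{proof}

The next lemma uses excision in the manner familiar from \cite{MS}.

\begin{lemma}\label{lem:transfer}
Let $\F\subset A$ be finite, $\epsilon>0$, and $P$ a nonzero finite rank projection on $\HH$. There is a nonzero hereditary subalgebra $D$ of $A$ such that, for each unitary $W\in1+P\K P\otimes D$, there is a unitary $w\in A$ with $[w]=[W]$ in $K_1(A)$ and
\[
\|[w,a]\|\le\|[W,\pi(a)\otimes1]\|+\epsilon\qquad(a\in\F).
\]
\end{lemma}

\begin{proof}
Assume $\F=\F^*$. Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of the span of $P\HH$ and $\pi(\F)P\HH$, with $\xi_1,\dots,\xi_k$ spanning $P\HH$. Let $\check a\in M_n$ be the compression of $\pi(a)$ to this span, and let $\omega$ be the pure state given by $\xi_1$. By Kadison's transitivity theorem there are $a_i\in A$ with $\pi(a_i)\xi_1=\xi_i$. Then $\omega(a_i^*a_j)=\delta_{ij}$. For $a\in\F$ and $j\le k$, the element $b=aa_j-\sum_ia_i\check a_{ij}$ satisfies $\omega(b^*b)=0$.

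By \cite{AAP} there is a net of positive elements $h$ of norm one with $h(c-\omega(c))h\to0$ for every $c\in A$. The same holds for $g=\min(2h,1)$, since $g=hf(h)$ with $\|f\|\le2$. The element $g$ acts as a unit on the hereditary subalgebra $D\neq0$ generated by $(h-\frac12)_+$. The row $R=(a_1g,\dots,a_ng)$ satisfies
\[
R^*R-g^21_n\to0,\qquad (aR-R\check a)P\to0\quad(a\in\F).
\]
Write $W=1+y$ with $y=PyP\in M_n(D)$, and put $x=1+RyR^*$. Since $\|y\|\le2$, the elements
\[
x^*x-1,\qquad xx^*-1,\qquad yR^*R-y,\qquad [a,x]-R[\check a,y]R^*
\]
tend to zero along the net, uniformly in $W$. Also $[\check a,y]=[\pi(a)\otimes1,W]$ and $\|R\|\to1$. Far along the net, $[x]=[1+yR^*R]=[W]$ in $K_1(A)$, and $w=x|x|^{-1}$ is as required.
\end{proof}

Put $I_0=C_0(0,1)$ and $I_m=\{f\in C_0((0,1],M_m):f(1)\in\C1\}$ for $m\ge2$. Then $K_0(I_m)=0$ and $K_1(I_m)=\Z/m\Z$. By a \emph{block} we mean a matrix algebra over a finite direct sum of such algebras. Dadarlat and Loring \cite{DL} proved that, for separable $D$, the natural map on homotopy classes
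\begin{equation}\label{eq:DL}
\varinjlim_r\,[I_m,M_r(D)]\longrightarrow KK(I_m,D)
\end{equation}
is bijective (for $m=0$ this is the definition of $K_1$). Hence, if $L$ is a block, every homomorphism $K_1(L)\to K_1(D)$ is induced by a $*$-homomorphism $L\to M_r(D)$ for some $r$. Conditions (a)--(e) let us dispense with the matrices.

\begin{lemma}\label{lem:small}
Let $D$ be a nonzero hereditary subalgebra of $A$, and let $L$ be a block such that $K_1(L)$ embeds in $K_0(A)$. Every homomorphism $K_1(L)\to K_1(A)=K_1(D)$ is induced by a $*$-homomorphism $L\to D$.
\end{lemma}

\begin{proof}
For every $r$, Glimm's lemma gives a copy of $M_r(D')$ in $D$ whose upper left corner $D'$ is nonzero and hereditary. So it suffices to take $L=I_m$ and $h\in K_1(D)$ with $mh=0$, and to realize $h$ by a map $I_m\to M_r(D)$ with $r$ depending only on $m$.

If $m=0$, we need a unitary in $1+D$ of class $h$. It exists because $D$ is purely infinite or has stable rank one. Let $m\ge2$. In case (e), $h=0$ and the zero map will do.

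In cases (a)--(c), $D$ contains a nonzero projection $p$, and $pAp$ is in the same class as $A$ (see \cite{L2} for (b)). Exponentials are dense in $U_0(pAp)$. This is \cite{L1} for real rank zero, which includes (a), and \cite{L3} for (b). So each element of $U_0(pAp)$ is a product of two exponentials. If $u\in U(pAp)$ has class $h$, we can thus write $u^m=y_1^my_2^m$ with $y_1,y_2\in U_0(pAp)$. Let
\[
\Gamma_m=\langle\mathsf u,\mathsf y_1,\mathsf y_2\mid\mathsf u^m=\mathsf y_1^m\mathsf y_2^m\rangle .
\]
The class $[\mathsf u]-[\mathsf y_1]-[\mathsf y_2]\in K_1(C^*(\Gamma_m))$ is killed by $m$, so it is realized by a map $I_m\to M_r(C^*(\Gamma_m))$ with $r=r(m)$. Compose with the evident map $C^*(\Gamma_m)\to pAp$.

In case (d), $D\cong D\otimes\JS$ by \cite{TW}, so it is enough to realize $h\otimes[1]$ in $D\otimes\JS$. Choose $\phi\colon I_m\to M_s(D)$ realizing $h$. Since $KK(I_m,I_m)=\Z/m\Z$, \eqref{eq:DL} shows that $\phi^{\oplus m}$ is null-homotopic in some $M_t(D)$. Choose $p\ge s+t$ with $p\equiv1\pmod m$, and put $q=p+m$. Then $p$ and $q$ are coprime and $pq\ge ps+t$. Hence the maps
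\[
\phi\otimes1_q\colon I_m\to D\otimes M_p\otimes1_q,\qquad 1_p\otimes\phi\colon I_m\to D\otimes1_p\otimes M_q
\]
are homotopic in $D\otimes M_{pq}$. A homotopy is a map $I_m\to D\otimes Z_{p,q}$, where $Z_{p,q}$ is the prime dimension drop algebra. It realizes a class $h'\otimes[1]$ with $mh'=0$. Evaluation at the first endpoint gives $ph'=h$, so $h'=h$. Finally, embed $Z_{p,q}$ unitally in $\JS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose blocks $L_n$ with $K_1(L_n)=G_n$ and maps $L_n\to L_{n+1}$ inducing the inclusions, enlarging the matrix size of $L_{n+1}$ as needed. Then $L=\varinjlim L_n$ is amenable and $K_1(L)=K_0(A)$.

Given $\F$ and $\epsilon$, apply Lemma \ref{lem:model} to the identity map $K_0(A)\to K_1(L)$. By approximation we obtain $n$, a finite rank projection $P\ne0$, and a unitary $W\in1+P\K P\otimes L_n$ such that
\[
[W]=[1_A]\in G_n,\qquad\|[W,\pi(a)\otimes1]\|<\epsilon/2\quad(a\in\F).
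\]
Take $D$ from Lemma \ref{lem:transfer} for $\F$, $\epsilon/2$ and $P$. By Lemma \ref{lem:small}, any $\alpha\colon G_n\to K_1(A)$ is induced by some $\phi\colon L_n\to D$. Applying Lemma \ref{lem:transfer} to $(\id\otimes\phi)(W)$ gives a unitary $w$ of class $\alpha([1_A])$ with $\|[w,a]\|<\epsilon$ for $a\in\F$. Thus $G_n$ witnesses Property (C).
\end{proof}

\section{Simple $C^*$-algebras whose quotient is not totally disconnected}\label{sec:range}

\begin{theorem}\label{thm:range}
A topological group is isomorphic to $\G(A)$ for some unital, separable, simple, purely infinite $C^*$-algebra $A$ if and only if it is an abelian Polish group.
\end{theorem}

\begin{theorem}\label{thm:TAF}
There is a unital, separable, simple, tracially AF algebra $A$ such that $\G(A)$ contains a nonconstant path.
\end{theorem}

Both proofs rest on two lemmas. The first concerns a field of rotation algebras.

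Let $\Lambda$ be a countable subgroup of a real normed space. Let $\Omega$ be the compact convex set of homomorphisms $\gamma\colon\Lambda\to\R$ with $|\gamma(\lambda)|\le\|\lambda\|$ for all $\lambda$, and put $t_\lambda(\gamma)=\gamma(\lambda)$. By the Hahn--Banach theorem, $\|t_\lambda\|=\|\lambda\|$ in $C(\Omega)$. Define
\[
C_\Lambda=C(\Omega\times\T)\rtimes\Lambda,\qquad u_\lambda vu_\lambda^*=e^{it_\lambda}v,
\]
where $v$ is the coordinate on $\T$ and $C(\Omega)$ is central. This algebra is separable and amenable, satisfies the UCT, and has a faithful trace. We record three further facts.
\begin{itemize}
\item Since $\|[u_\lambda,v]\|\le\|\lambda\|$, the sequence $(u_{\lambda_k})$ is central whenever $\|\lambda_k\|\to0$.
\item For $\lambda\ne0$ the affine function $t_\lambda$ is nonconstant, so its level sets are nowhere dense. The action is therefore topologically free, and each nonzero ideal of $C_\Lambda$ meets $C(\Omega\times\T)$ nontrivially \cite{AS}.
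\item The fixed point $(0,1)$ gives a quotient map $\chi\colon C_\Lambda\to C^*(\Lambda)=C(\widehat\Lambda)$. As $\widehat\Lambda$ is an inverse limit of tori, each unitary of $C(\widehat\Lambda)$ is homotopic to a unique $u_\lambda$. So $w\mapsto\det\chi(w)$ induces a homomorphism $\deg\colon K_1(C_\Lambda)\to\Lambda$ with $\deg[u_\lambda]=\lambda$.
\end{itemize}

\begin{lemma}\label{lem:winding}
If $w\in C_\Lambda$ is unitary and $\|[w,v]\|<2$, then $\|\deg[w]\|\le\frac\pi2\|[w,v]\|$.
\end{lemma}

\begin{proof}
The algebra $C_0(\Omega\setminus\{0\})$ is contractible. By the Pimsner--Voiculescu sequence and continuity of $K$-theory, the ideal $I=C_0((\Omega\setminus\{0\})\times\T)\rtimes\Lambda$ has $K_*(I)=0$. The quotient by $I$ is the commutative algebra $C(\T\times\widehat\Lambda)$. In it, $w$ is homotopic to $u_\lambda v^m$, with $\lambda=\deg[w]$ and $m\in\Z$. Hence there is a piecewise smooth unitary path $W_s$ in some $M_r(C_\Lambda)$ from $u_\lambda v^m\oplus1$ to $w\oplus1$.

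Write $wvw^*v^*=e^{ih}$ using the principal logarithm. Then $h\in I$ and $\|h\|\le\frac\pi2\|[w,v]\|$. The three paths
\[
e^{ist_\lambda}\oplus1,\qquad W_s(v\otimes1_r)W_s^*(v^*\otimes1_r),\qquad e^{i(1-s)h}\oplus1\qquad(0\le s\le1)
\]
form a loop $U$ in $1+M_r(I)$. Since $K_0(I)=0$, its determinant $\int(\tau\otimes\mathrm{Tr})(U'U^*)$ vanishes for every tracial state $\tau$ of $C_\Lambda$ \cite{HS}. The middle path contributes zero by the trace property, so $\tau(t_\lambda)=\tau(h)$. Taking the trace induced by Haar measure on $\{\gamma\}\times\T$ gives $|\gamma(\lambda)|\le\|h\|$ for every $\gamma\in\Omega$.
\end{proof}

Write $\ell^\infty(\K)=\ell^\infty(\N,\K)$. For any $C^*$-algebra $B$, the algebra $B\otimes\ell^\infty(\K)$ embeds isometrically in $\ell^\infty(\N,B\otimes\K)$. If $\iota\colon B\to B'$ is completely bounded, then $\iota\otimes\id$ maps it termwise into $B'\otimes\ell^\infty(\K)$. If $(w_k)$ is central in $B$, approximation by sums of elementary tensors gives
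\begin{equation}\label{eq:uniform}
\lim_k\ \sup_N\|[w_k\otimes1,y_N]\|=0\qquad\text{for all }(y_N)\in B\otimes\ell^\infty(\K).
\end{equation}

\begin{lemma}\label{lem:chain}
There are a Hilbert space $\HH=\bigoplus_{N\ge1}\HH_N$, with finite rank projections $P_N$ onto the summands, rank one projections $q_N$ on $\HH\otimes\HH$, and partial isometries $V_N\in P_{N+1}\K P_N\otimes\K$ such that
\[
V_N^*V_N=q_N,\qquad V_NV_N^*=q_{N+1},\qquad (V_N)\in B(\HH)\otimes\ell^\infty(\K).
\]
\end{lemma}

\begin{proof}
Let $p$ be the $N$th prime. The group $\Gamma=SL_3(\Z)$ acts doubly transitively on the projective plane over $\mathbb F_p$. So its representation $\pi_N$ on the space $\HH_N$ of functions with sum zero is real, and irreducible over $\C$, of dimension $d_N=p^2+p$. Bertrand's postulate gives $d_N<d_{N+1}\le4d_N$. Fix real orthonormal bases $(e_{N,i})$, and put $\xi_N=d_N^{-1/2}\sum_ie_{N,i}\otimes e_{N,i}$. Let $V_N$ be the rank one partial isometry taking $\xi_N$ to $\xi_{N+1}$.

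Since $\Gamma$ has property (T), there is a projection in $C^*(\Gamma)$ that acts in every representation as the projection onto the invariant vectors \cite{Va}. Put $\pi=\bigoplus\pi_N$, and consider the $*$-homomorphism
\[
C^*(\Gamma)\to B(\HH)\otimes\ell^\infty(\K),\qquad g\mapsto\pi(g)\otimes(\pi_N(g))_N .
\]
By Schur's lemma it sends this projection to $(q_N)$. Thus $(q_N)$ and its shift $(q_{N+1})$ lie in $B(\HH)\otimes\ell^\infty(\K)$. If $s$ is the isometry $e_{N,i}\mapsto e_{N+1,i}$, then
\[
V_N=q_{N+1}\bigl(s\otimes(d_{N+1}/d_N)^{1/2}sP_N\bigr)q_N .
\]
The ratios are bounded, so $(V_N)$ lies there too.
\end{proof}

From now on $\HH$ is this space, and $e\le P_1$ is a fixed rank one projection.

\subsection{Proof of Theorem \ref{thm:range}: The purely infinite case}

Necessity was noted in Section \ref{sec:prelim}. Conversely, let $\Pi$ be an abelian Polish group with a compatible invariant metric. Choose a homomorphism from $G=\bigoplus_\N\Z$ to $\Pi$ with dense range, and let $|g|$ be the distance from the image of $g$ to $0$. We construct $A$ with $K_1(A)=G$ such that
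\begin{equation}\label{eq:goal}
(h_k)\subset G\text{ is represented by a central sequence of unitaries}\iff|h_k|\to0 .
\end{equation}
By Lemma \ref{lem:null}, the maps from $G$ to the complete groups $\G(A)$ and $\Pi$ will then have dense range and the same null sequences. This gives $\G(A)\cong\Pi$.

Let $(g_j)_{j\ge1}$ list each element of $G$ infinitely often, and put $\epsilon_j=|g_j|+1/j$. Let $\Lambda=\bigoplus_j\Z\delta_j$ with the norm $\|\sum n_j\delta_j\|=\sum|n_j|\epsilon_j$. The homomorphism $\sigma\colon\Lambda\to G$, $\delta_j\mapsto g_j$, satisfies $|\sigma(\lambda)|\le\|\lambda\|$. Write $C=C_\Lambda$ and $u_j=u_{\delta_j}$. Note that $\epsilon_j\to0$ forces $j\to\infty$.

\medskip\noindent\emph{Step 1. There is a unital inclusion $C\subset S$, with $S$ separable and $K_1(S)=G$, and a unital completely positive map $\psi\colon S\to C$, such that:}
\begin{enumerate}
\item[(S1)] \emph{each unitary $c\in C$ has class $\sigma(\deg[c])$ in $K_1(S)$;}
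\item[(S2)] \emph{$\|[u_j,z]\|\to0$ as $\epsilon_j\to0$, for each $z\in S$;}
\item[(S3)] \emph{$\|\psi(u_j)-u_j\|\le1/j$;}
\item[(S4)] \emph{each nonzero ideal of $S$ contains a positive $z$ with $\psi(z)=1$.}
\end{enumerate}

Let $X$ be the one-point compactification of $\N\times\R$. Then $K_1(C(X))=G$, and each $g$ is the class of a unitary $f_g\in C(X)$. Put $S_0=C(X)\otimes\bigotimes_{j\ge1}\OO_\infty$. Choose a nonzero projection $r\in\OO_\infty$ of class zero and a unitary $y\in r\OO_\infty r$ with full spectrum. With superscripts indicating the tensor factor, the unitaries
\[
z_j=f_{g_j}\otimes(1-r^{(j)})+1\otimes y^{(j)}
\]
commute, form a central sequence in $S_0$, and have classes $g_j$. Let $\theta\colon C\to S_0$ be $\chi$ followed by $u_j\mapsto z_j$. Embed $C$ in $S=S_0\oplus(C\otimes\OO_2)$ by $c\mapsto(\theta(c),c\otimes1)$. Then $K_1(S)=G$, and (S1) and (S2) hold.

For each $\zeta\in\T$ there is a state of $\OO_\infty$ with value $\zeta$ at $y$, and hence $1$ at $r$. Combining such states by a partition of unity gives unital completely positive maps $\phi_j\colon\OO_\infty\to C(\T)$ with $\phi_j(r)=1$ and $\phi_j(y)$ within $1/j$ of the coordinate function. For a faithful state $\mu$ of $C(X)$, put
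\[
\psi_0=\mu\otimes\bigotimes_j\phi_j\colon S_0\to\bigotimes_jC(\T)=C^*(\Lambda)\subset C .
\]
Let $\psi_1\colon C\otimes\OO_2\to C^*(\Lambda)$ be the tensor product of a state of $\OO_2$ with the conditional expectation $fu_\lambda\mapsto(\int f\,d\nu)u_\lambda$. Here $\nu$ is an invariant probability measure on $\Omega\times\T$ of full support. Set $\psi(z,z')=\frac12(\psi_0(z)+\psi_1(z'))$. Then (S3) holds. Every nonzero ideal of $S$ contains a nonzero positive element of $C(X)\otimes1$ or of $C(\Omega\times\T)\otimes1$, and $\psi$ sends such an element to a positive scalar. This gives (S4).

\medskip\noindent\emph{Step 2. The coefficient algebra.}
Choose isometries $t_1,t_2\in B(\HH)$ with $t_1t_1^*+t_2t_2^*=1-e$. Let $E_1\subset B(\HH)$ be a separable $C^*$-algebra containing $\K$, $t_1$ and $t_2$, such that $(V_N)\in E_1\otimes\ell^\infty(\K)$. Write $\dot a$ for the image of $a$ in $E_1/\K$, so that $C^*(\dot t_1,\dot t_2)=\OO_2$. Put
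\[
E=\{(a,f)\in E_1\oplus C([0,1],E_1/\K):f(0)\in\OO_2,\ f(1)=\dot a\}.
\]
Then $\K=\K\oplus0$ is an ideal of $E$, and $E/\K$ is homotopy equivalent to $\OO_2$. The isometries $(t_i,\dot t_i)$ show that $[e]=-[1]$ in $K_0(E)$. The map $a\mapsto(a,\,t\mapsto t\dot a)$ from $E_1$ to $E$ is completely contractive and is the identity on $\K$. Therefore
\begin{equation}\label{eq:VinE}
(V_N)\in E\otimes\ell^\infty(\K).
\end{equation}
Define
\[
A_0=E\otimes C+\K\otimes S\subset E\otimes S,
\]
and regard $E$ and $C$ as commuting unital subalgebras of $A_0$. Since $C$ is amenable, the quotient of $A_0$ by $\K\otimes S$ is $(E/\K)\otimes C$, which has zero $K$-theory. So $z\mapsto e\otimes z$ identifies $K_1(A_0)$ with $K_1(S)=G$. As $[1]=-[e]$, the unitary $u_j\in A_0$ has class $-g_j$.

\medskip\noindent\emph{Step 3. The simple algebra.}
Let $Y_0$ be the Hilbert $A_0$-module obtained from the algebraic tensor product $S\odot A_0$ with the inner product
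\[
(z\otimes a\mid z'\otimes a')=a^*\psi(z^*z')a'.
\]
The algebra $S$ acts on $Y_0$ on the left. Put $\eta_0=1\otimes1$. Represent $E$ faithfully and unitally on a separable Hilbert space $\HH_E$. Then
\[
Y=\ell^2(\N)\otimes\HH_E\otimes Y_0
\]
carries a left action of $E\otimes S$, trivial on the first factor, and hence of $A_0$. It has the following properties.
\begin{enumerate}
\item[(Y1)] For each nonzero positive $a\in A_0$ there is $\eta\in Y$ with $(\eta\mid a\eta)=1$.
\item[(Y2)] $\|u_j\eta-\eta u_j\|\to0$ as $\epsilon_j\to0$, for each $\eta\in Y$.
\item[(Y3)] $\|P_N\eta\|\to0$ as $N\to\infty$, for each $\eta\in Y$.
\end{enumerate}
For (Y1), choose $\xi\in\HH_E$ such that the slice $z=(\omega_\xi\otimes\id)(a)\in S$ is nonzero. By (S4) there are $x_1,\dots,x_n\in S$ with $b=\psi(\sum x_i^*zx_i)$ invertible. Take $\eta=\sum_i\zeta_i\otimes\xi\otimes x_i\eta_0b^{-1/2}$, with the $\zeta_i$ orthonormal. For (Y2), property (S3) gives
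\[
\|u_j\eta_0-\eta_0u_j\|^2=\|2-\psi(u_j)^*u_j-u_j^*\psi(u_j)\|\le2/j,
\]
and (S2) extends the conclusion to the total set of vectors $\zeta\otimes\xi\otimes z\eta_0a$. Property (Y3) holds because the mutually orthogonal projections $P_N$ tend strongly to zero on $\HH_E$.

Let $A$ be the Toeplitz algebra of $Y$. It is generated by $A_0$ and the creation operators on the Fock module $\bigoplus_{n\ge0}Y^{\otimes n}$. It is unital and separable, and is the closed span of $A_0$ and the operators
\begin{equation}\label{eq:words}
T_\xi T_\zeta^*,\qquad\xi\in Y^{\otimes m},\ \zeta\in Y^{\otimes n},\ m+n\ge1 .
\end{equation}
The module $Y$ is countably generated. By (Y1) it is full and its left action is injective. So $A_0\subset A$ is a $KK$-equivalence by Theorem 4.4 of \cite{Pi}, and $K_1(A)=G$.

Let $b\in A$ be positive and nonzero. There are $n$ and $\xi\in Y^{\otimes n}$ with $a=(\xi\mid b\xi)\ne0$. Thus $\mathbb E(T_\xi^*bT_\xi)=a$, where $\mathbb E\colon A\to A_0$ is compression to $Y^{\otimes0}$. Take $\eta$ from (Y1), and let $\eta_k$ be its image under the $k$th power of the unilateral shift of $\ell^2(\N)$. Then $(\eta_k\mid\zeta)\to0$ for all $\zeta\in Y$. Checking on $A_0$ and on \eqref{eq:words}, we obtain
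\[
T_{\eta_k}^*xT_{\eta_k}\to(\eta\mid\mathbb E(x)\eta)\qquad(x\in A).
\]
For $x=T_\xi^*bT_\xi$ the limit is $1$. Hence $t^*bt=1$ for some $t\in A$, and $A$ is simple and purely infinite.

\medskip\noindent\emph{Step 4. Proof of \eqref{eq:goal}.}
Suppose $|h_k|\to0$. Choose $j(k)\ge k$ with $g_{j(k)}=-h_k$. Then $\epsilon_{j(k)}\to0$, and $u_{j(k)}$ has class $h_k$. Since $[u_j,T_\eta]=T_{u_j\eta-\eta u_j}$, properties (S2) and (Y2) show that $(u_{j(k)})$ is central in $A$.

Conversely, let $(w_k)$ be a central sequence of unitaries. We also write $w_k$ for $w_k\otimes1\in A\otimes\widetilde\K$. By \eqref{eq:uniform} and \eqref{eq:VinE}, $\sup_N\|[w_k,V_N]\|\to0$. So for all sufficiently large $k$, the classes $\langle w_k,q_N\rangle\in K_1(A)$ are defined for every $N$ and do not depend on $N$. As $q_1$ is equivalent to $e\otimes e$ and $[e]=-[1]$, for large $k$ we have
\begin{equation}\label{eq:constant}
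\langle w_k,q_N\rangle=-[w_k]\qquad\text{for all }N .
\end{equation}

By (Y3), $P_NxP_N\to0$ for each operator $x$ in \eqref{eq:words}. The same is true for $x\in\K\otimes S$. Moreover $P_N(E\otimes C)P_N=P_N\K P_N\otimes C$, and $q_N\le P_N\otimes1$ has rank one. It follows that
\[
\lim_N\ \mathrm{dist}\bigl(q_N(x\otimes1)q_N,\ q_N\otimes C\bigr)=0\qquad(x\in A).
\]
The elements $q_Nw_kq_N$ are asymptotically unitary in their corners, uniformly in $N$. Hence we can choose $N=N(k)$ and unitaries $c_k\in C$ with
\[
\|q_Nw_kq_N-q_N\otimes c_k\|\to0 .
\]
The unitary $v\in C$ commutes with $q_N$ and asymptotically commutes with $w_k$. So $\|[c_k,v]\|\to0$, and $\|\deg[c_k]\|\to0$ by Lemma \ref{lem:winding}. By (S1) and \eqref{eq:constant}, $-[w_k]=\sigma(\deg[c_k])$ for large $k$. Therefore $|[w_k]|\to0$. \qed

\subsection{Proof of Theorem \ref{thm:TAF}: The tracially AF case}

Let $\Lambda\subset L^1[0,1]$ be the group of integer-valued dyadic step functions, and let $\mathbf 1$ be the constant function. The closure of $\Lambda$ contains the path $t\mapsto1_{[0,t]}$ from $0$ to $\mathbf 1$. It therefore suffices to construct $A$ and a continuous homomorphism $\Xi\colon\Lambda\to\G(A)$ with $\Xi(\mathbf 1)\ne0$; by completeness, $\Xi$ extends to the closure. We write RFD for residually finite dimensional.

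\medskip\noindent\emph{Step 1. An RFD cover of $C_\Lambda$.}
A separable amenable UCT algebra with a faithful trace is quasidiagonal \cite{TWW}. So $C_\Lambda$ embeds unitally in some $\prod M_{m_l}/\bigoplus M_{m_l}$. Its preimage $C'\subset\prod M_{m_l}$ is unital, separable, amenable and RFD. Every unitary of $C_\Lambda$ lifts to a unitary of $C'$. A central sequence of unitaries lifts to a central sequence of unitaries: replace sufficiently many initial coordinates of the $k$th lift by $1$. The map $K_1(C')\to K_1(C_\Lambda)$ is injective. Thus the class $[u'_\lambda]$ of a unitary lift of $u_\lambda$ is well defined and additive in $\lambda$. We also write $\deg$ for the induced map $K_1(C')\to\Lambda$.

\medskip\noindent\emph{Step 2. An RFD version of the chain.}
For $y\in\C$ put $Q_y=\sum_{N<|y|+3}P_N$. Let $\mathcal M$ be the algebra of bounded continuous functions $F\colon\C\to\K$ with $F(y)=Q_yF(y)Q_y$. It is RFD. Its ideal $J=\mathcal M\cap C_0(\C,\K)$ is a full hereditary subalgebra of $C_0(\C)\otimes\K$.

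Let $\D$ be the open unit disc. Define $*$-homomorphisms
\[
\Phi_N\colon C_0(2\D)\otimes M_2\to J\otimes\K,\qquad\Phi_N(f\otimes e_{21})=f(\cdot-N)\otimes V_N .
\]
For $f\in C_0(2\D)$, the map $a\mapsto\sum_Nf(\cdot-N)P_{N+1}aP_N$ from $B(\HH)$ to $\mathcal M$ is completely bounded. Applied termwise, it carries $(V_N)$ to $(\Phi_N(f\otimes e_{21}))$. So $\Phi=(\Phi_N)$ takes values in $B_1\otimes\ell^\infty(\K)$ for some separable $B_1$ with $J\subset B_1\subset\mathcal M$.

Let $Q$ be the universal $C^*$-algebra generated by a completely contractive linear map $\jmath\colon B_1/J\to Q$. The maps $t\jmath$, $0\le t\le1$, show that $Q$ is contractible. A complete contraction into $B(\ell^2)$ is the pointwise $*$-strong limit of its finite dimensional compressions, so $Q$ is RFD. Let $B\subset B_1\oplus Q$ be the pullback of the two natural maps onto $B_1/J$. Then $B$ is separable and RFD, it contains $J$ as an ideal, and $B/J=Q$. The complete contraction $a\mapsto(a,\jmath(a+J))$ from $B_1$ to $B$ is the identity on $J$. Hence
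\begin{equation}\label{eq:PhiB}
\Phi\text{ takes values in }B\otimes\ell^\infty(\K).
\end{equation}

For $f\in C_0(\D)$ put $\Theta_N(f)=f(\cdot-N)\otimes q_N$. Then
\begin{equation}\label{eq:theta}
\Theta_N(f)=\Phi_N(f\otimes e_{11}),\qquad\Theta_{N+1}(f)=\Phi_N(f(\cdot-1)\otimes e_{22}).
\end{equation}
Let $b\in M_2(C_0(\frac12\D)^\sim)$ be a Bott projection, with scalar part $b_0$ of rank one. Every $\Theta_N$ sends $[b]-[b_0]$ to the same generator $x$ of $K_0(J)=K_0(B)\cong\Z$. Let $b'\in M_2(\widetilde B)$ be the image of $b$ under $f\mapsto f\otimes e$. Put
\[
R_0=(1\oplus b')M_3(\widetilde B)(1\oplus b'),\qquad R=R_0\otimes C'.
\]
We identify $\widetilde B$ with the full corner of $R_0$ given by $p=1\oplus0$. The algebra $R$ is RFD, and
\begin{equation}\label{eq:unit}
[1_{R_0}]=2[p]+x .
\end{equation}

The subalgebras $C_0(N+\D)\otimes P_N\K P_N$ of $J$ are mutually orthogonal. So a finite dimensional representation of $R$ annihilates all but finitely many of them. In particular it kills $x$. By \eqref{eq:unit}, every unital finite dimensional representation of $R$ has even dimension.

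Since $C'$ is amenable and $Q$ is contractible, $K_1(B\otimes C')=K_1(J\otimes C')$. By Bott periodicity, each element of $K_1(R)$ is uniquely of the form $[p]\times g+x\times g'$ with $g,g'\in K_1(C')$. Define homomorphisms
\[
\Psi\colon K_1(R)\to\Lambda,\quad[p]\times g+x\times g'\mapsto\deg g',
\]
and $\kappa\colon\Lambda\to K_1(R)$, $\kappa(\lambda)=[1_{R_0}\otimes u'_\lambda]$. By \eqref{eq:unit}, $\Psi\circ\kappa=\id$.

\medskip\noindent\emph{Step 3. The simple algebra.}
Choose unital representations $\rho_n\colon R\to M_{r_n}$ such that every tail of $(\rho_n)$ is separating. Put $s_1=1$ and $s_{n+1}=s_n(1+r_n)$, so that every $s_n$ is odd. As in \cite{Da}, let $A$ be the limit of the algebras $A_n=M_{s_n}(R)$ under the amplifications of $a\mapsto a\oplus\rho_n(a)$. For $m<n$, the map $A_m\to A_n$ has the form
\begin{equation}\label{eq:connect}
a\mapsto a\oplus\rho_{m,n}(a),\qquad\rho_{m,n}(a)\text{ a scalar matrix of size }s_n-s_m,
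\end{equation}
after a permutation of the basis.

Each nonzero positive element of $A$ Cuntz dominates a nonzero scalar projection of some $A_l$. Such a projection is full, and its rank in $A_n$ tends to infinity. So $A$ is simple. The scalar algebras $M_{s_n-s_m}$ in \eqref{eq:connect}, whose units have complements of rank $s_m$, show that $A$ is tracially AF. By \eqref{eq:connect} again, $K_1(R)\to K_1(A)$ is an isomorphism, and we use it as an identification.

\medskip\noindent\emph{Step 4. The homomorphism $\Xi$.}
Let $\Xi_n(\lambda)\in\G(A)$ be the image of $s_n\kappa(\lambda)$. This class is represented by $1_{s_n}\otimes u'_\lambda\in A_n$. For $m<n$, the class $(s_n-s_m)\kappa(\lambda)$ is represented by $1_{s_m}\oplus(1_{s_n-s_m}\otimes u'_\lambda)$, which commutes with $A_m$. Hence $(\Xi_n)$ converges uniformly on $\Lambda$ to a homomorphism $\Xi$.

If $\|\lambda_n\|\to0$, choose the lifts $u'_{\lambda_n}$ to be central in $C'$. By \eqref{eq:connect}, $(1_{s_n}\otimes u'_{\lambda_n})$ is central in $A$. So $\Xi_n(\lambda_n)\to0$, and hence $\Xi(\lambda_n)\to0$. Thus $\Xi$ is continuous.

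\medskip\noindent\emph{Step 5. $\Xi(\mathbf 1)\ne0$.}
Suppose otherwise. By Lemma \ref{lem:null} there is a central sequence of unitaries with $[w_k]=s_k\kappa(\mathbf 1)$. We may assume that $w_k\in A_{n(k)}$ for some $n(k)$. We work in $A\otimes\widetilde\K$, with $\Phi_N$ and $\Theta_N$ extended unitally.

By \eqref{eq:theta}, there is a single path of projections whose image under $\Phi_N$ joins $\Theta_N(b)$ to $\Theta_{N+1}(b)$, for every $N$. By \eqref{eq:uniform} and \eqref{eq:PhiB}, for large $k$ the unitary $w_k$ almost commutes with all these images at once. So
\[
\beta_k=\langle w_k,\Theta_N(b)\rangle-\langle w_k,b_0\rangle\in K_1(A\otimes\K)=K_1(A)
\]
does not depend on $N$. Taking $N=1$ and using \eqref{eq:unit}, we get $\beta_k=[w_k]-2\langle w_k,p\rangle$ for large $k$. Therefore $\Psi(\beta_k)\in s_k\mathbf 1+2\Lambda$ takes only odd values, and
\begin{equation}\label{eq:odd}
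\|\Psi(\beta_k)\|\ge1 .
\end{equation}

Now choose $N=N(k)$ so large that $\rho_{1,n(k)}$ annihilates $C_0(N+\D)\otimes P_N\K P_N$. Let
\[
\Theta=\Theta_{N(k)}\otimes\id\colon C_0(\D,C')\to A_{n(k)}\otimes\K .
\]
This map is injective, and its range lies in the upper left corner $R\otimes\K$. The range is hereditary, because $q_N$ has rank one and $J\otimes C'$ is hereditary in $R$. Fix $g\in C_0(\D)$ with $0\le g\le1$ and $g=1$ on $\frac12\D$. Then $\Theta(g)w_k\Theta(g)=\Theta(c_k)$ for some $c_k\in C_0(\D,C')$.

By \eqref{eq:uniform} and \eqref{eq:PhiB}, $[w_k,\Theta(a)]\to0$ for each $a\in C_0(\D,C')$. If $v'\in C'$ lifts $v$, it follows that
\[
c_k^*c_k-g^4\to0,\qquad c_kc_k^*-g^4\to0,\qquad[c_k,g\otimes v']\to0 .
\]
So $c_k$ is asymptotically unitary, uniformly on $\frac12\D$, and Lemma \ref{lem:winding} gives $\|\deg[c_k(0)]\|\to0$.

Finally, $\beta_k$ is the class of
\[
(w_k\Theta_N(b)+1-\Theta_N(b))(w_k^*b_0+1-b_0)=1+(w_k-1)\Theta(b-b_0)(w_k^*b_0+1-b_0).
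\]
For $a\in C_0(\frac12\D)$ we have $w_k\Theta(a)-\Theta(c_ka)\to0$ and $\Theta(a)w_k^*-\Theta(ac_k^*)\to0$. Hence, for large $k$, $\beta_k$ is the image under $\Theta$ of the class of
\[
1+(c_k-1)(b-b_0)(c_k^*b_0+1-b_0).
\]
Replacing $c_k(y)$ by $c_k(ty)$, $0\le t\le1$, is a homotopy through invertible elements. So $\beta_k=x\times[c_k(0)]$, and $\Psi(\beta_k)=\deg[c_k(0)]\to0$. This contradicts \eqref{eq:odd}. \qed

\section{The automorphism group of a reduced free group algebra, and questions}\label{sec:last}

\begin{corollary}
Let $A=C_r^*(F_n)$ with $2\le n<\infty$. Then $\Inn(A)=\Inn_0(A)$, and this group is topologically simple. Each class in $K_1(A)=\Z^n$ is represented by a central sequence of unitaries.
\end{corollary}

\begin{proof}
The algebra $A$ is simple and has stable rank one \cite{DHR}. It satisfies the UCT, and $K_0(A)=\Z[1_A]\cong\Z$ \cite{Cu2}. So Theorem \ref{thm:C}(e) applies, and the right side of \eqref{eq:formula} is zero. The other assertions follow from \cite{Rob} and Lemma \ref{lem:null}.
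\end{proof}

\begin{remark}
If $A$ is unital, separable, simple and $\OO_\infty$-stable, then $\G(A)$ is totally disconnected even without the UCT. Indeed, let $u_1,u_2$ be unitaries with $\|[u_i,a]\|<\epsilon$ for $a\in\F$. Choose orthogonal projections $p_1,p_2$ equivalent to $1$ in a sufficiently central unital copy of $\OO_\infty$. Then $u_1p_1+u_2^*p_2+1-p_1-p_2$ is close to a unitary of class $[u_1]-[u_2]$ satisfying the same inequalities. So the classes of such unitaries form a subgroup, and by Lemma \ref{lem:null} the identity of $\G(A)$ has a neighbourhood basis of open subgroups. In particular, no Kirchberg algebra is a counterexample.
\end{remark}

\begin{question}\
\begin{enumerate}
\item Is $\G(A)$ totally disconnected for every unital, separable, simple, \emph{amenable} $C^*$-algebra?
\item Can the torsion hypothesis be removed from Theorem \ref{thm:C}(e)?
\end{enumerate}
\end{question}

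\begin{thebibliography}{99}
\bibitem{AAP} C. Akemann, J. Anderson and G. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986).
\bibitem{AS} R. Archbold and J. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. 37 (1994).
\bibitem{Calkin} \emph{Automorphisms of the Calkin algebra preserve the Fredholm index}, preprint, arXiv:2612.19007.
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I}, arXiv:2307.06480.
\bibitem{Cu} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. 113 (1981).
\bibitem{Cu2} J. Cuntz, \emph{$K$-theoretic amenability for discrete groups}, J. Reine Angew. Math. 344 (1983).
\bibitem{Da} M. Dadarlat, \emph{Nonnuclear subalgebras of AF algebras}, Amer. J. Math. 122 (2000).
\bibitem{DL} M. Dadarlat and T. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994).
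\bibitem{DHR} K. Dykema, U. Haagerup and M. R{\o}rdam, \emph{The stable rank of some free product $C^*$-algebras}, Duke Math. J. 90 (1997).
\bibitem{ER} G. Elliott and M. R{\o}rdam, \emph{The automorphism group of the irrational rotation $C^*$-algebra}, Comm. Math. Phys. 155 (1993).
\bibitem{Ex} R. Exel, \emph{The soft torus and applications to almost commuting matrices}, Pacific J. Math. 160 (1993).
\bibitem{HS} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984).
\bibitem{Ka} G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).
\bibitem{Ku} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. 217 (2004).
\bibitem{L1} H. Lin, \emph{Exponential rank of $C^*$-algebras with real rank zero and the Brown--Pedersen conjectures}, J. Funct. Anal. 114 (1993).
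\bibitem{L2} H. Lin, \emph{Simple nuclear $C^*$-algebras of tracial topological rank one}, arXiv:math/0401240.
\bibitem{L3} H. Lin, \emph{Unitaries in a simple $C^*$-algebra of tracial rank one}, arXiv:0902.0024.
\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and $\JS$-absorption of nuclear $C^*$-algebras}, Acta Math. 209 (2012).
\bibitem{NR1} P. W. Ng and E. Ruiz, \emph{The automorphism group of a simple tracially AI algebra}, arXiv:math/0703674.
\bibitem{NR2} P. W. Ng and E. Ruiz, \emph{The automorphism group of a simple $\JS$-stable $C^*$-algebra}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{Pi} M. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997).
\bibitem{Ri} M. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory 17 (1987).
\bibitem{Rob} L. Robert, \emph{Normal subgroups of invertibles and of unitaries in a $C^*$-algebra}, arXiv:1603.01884.
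\bibitem{Ro} M. R{\o}rdam, \emph{The stable and the real rank of $\JS$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).
\bibitem{Sk} G. Skandalis, \emph{Le bifoncteur de Kasparov n'est pas exact}, C. R. Acad. Sci. Paris 313 (1991).
\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. 185 (2017).
\bibitem{TW} A. Toms and W. Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{Va} A. Valette, \emph{Minimal projections, integrable representations and property (T)}, Arch. Math. 43 (1984).
\bibitem{Wa} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991).
\end{thebibliography}
\end{document}
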